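\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scK}{\mathcal{K}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scR}{\mathcal{R}}
\newcommand{\scU}{\mathcal{U}}

\title{A Short Proof of Dubrovin's Conjecture on the Stokes Matrices of Grassmannians}
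\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ueda's theorem that the Stokes matrix for the quantum cohomology of $\Gr(r,n)$ is the Euler matrix of a full exceptional collection. The proof rests on a cyclic symmetry and on the uniqueness of the triangular factorization of a matrix. It needs no explicit solution of the differential equation, and it includes the case of the projective space.
\end{abstract}

\section{Introduction}

The genus-zero Gromov--Witten invariants of a Fano manifold $X$ deform the cup product into a family of products $\circ$, parametrized by the cohomology group itself. Together with the Poincar\'e pairing $(\ ,\ )$, this family forms a Frobenius manifold. Each of its points gives a differential equation
\begin{equation} \label{eq:qde}
 \hbar \frac{dy}{d\hbar} = - \Bigl( \frac{1}{\hbar} E \circ {} + \mu \Bigr) y
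\end{equation}
for a function $y$ with values in $H^*(X;\bC)$. Here $\mu$ acts on $H^{2p}(X;\bC)$ by $p - \frac12 \dim X$, and $E$ is the Euler vector field, which equals $c_1(X)$ along $H^2(X;\bC)$. When the product is semisimple, the irregular singularity of \eqref{eq:qde} at $\hbar = 0$ is described by a triangular matrix $S$, the Stokes matrix. Building on ideas of Kontsevich and Zaslow, Dubrovin \cite{Dubrovin_ICM} proposed the following description of $S$.

\begin{conjecture} \label{conj}
Semisimplicity of the quantum cohomology of $X$ is equivalent to the existence of a full exceptional collection in $D^b\coh(X)$. When these conditions hold, there is such a collection $(\scF_i)_{i=1}^N$ with
$$
 S_{ij} = \chi(\scF_i,\scF_j) := \sum_k (-1)^k \dim \Ext^k(\scF_i,\scF_j).
$$
\end{conjecture}

\begin{definition}
A sequence $(\scF_i)_{i=1}^N$ of objects is an {\em exceptional collection} if $\RHom(\scF_i,\scF_i) = \bC$ for all $i$ and $\RHom(\scF_i,\scF_j) = 0$ for $i > j$. It is {\em full} if it generates the triangulated category.
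\end{definition}

We give a new proof of the following theorem.

\begin{theorem}[Ueda \cite{Ueda}] \label{th:main}
Conjecture \ref{conj} is true for $X = \Gr(r,n)$, $0<r<n$. More precisely, every point of $H^2(X;\bC)$ is semisimple, and the Stokes matrix at any semisimple point, for any admissible direction, is the Euler matrix of a full exceptional collection obtained from Kapranov's collection by mutations and shifts.
\end{theorem}

The case $r=1$ is due to Dubrovin \cite{Dubrovin_Painleve} for $n \le 3$ and to Guzzetti \cite{Guzzetti} in general. Ueda combined their result with the Hori--Vafa formula \cite{BCK}, the Borel--Weil theory and an identity of Schur functions proved by Kirillov. Further proofs were given by Galkin, Golyshev and Iritani \cite{GGI}, by Cotti, Dubrovin and Guzzetti \cite{CDG_helix}, and in the equivariant setting by Cotti and Varchenko \cite{CV}. These later works also relate the solutions to the Gamma class, which is not part of Theorem \ref{th:main} and is not treated here. All of these proofs start from the Stokes data of $\bP^{n-1}$, computed by means of integral representations. Since those data match Beilinson's collection only after the action of a braid, one must also carry mutations from $\bP^{n-1}$ over to $\Gr(r,n)$. In \cite{GGI}, for example, this is done by an isomonodromic deformation and a Satake correspondence for the big quantum cohomology.

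Two observations allow us to skip both steps. First, let $y_m$ be the $m$-th rotation of a recessive solution $y_0$ for $\bP^{n-1}$. The pairing of $y_0$ with $y_m$ is a polynomial in $m$ whose zeros are evident, and they force it to be the Hilbert polynomial of $\bP^{n-1}$ (Lemma \ref{lem:hilbert}). Second, it is enough to know the asymptotics of the wedge products of the $y_m$ along {\em one ray}. Their matrix of pairings is the Euler matrix of Kapranov's bundles, listed in a different order. The Stokes matrix gives one triangular factorization of this matrix, mutations give another, and the two must agree (Section \ref{sec:factorization}). Coinciding canonical coordinates, which occur for most Grassmannians, need no separate argument.

The other ingredients are known. The cyclic symmetry is used in \cite{Dubrovin_Painleve, Guzzetti}, Stokes multipliers are deduced from the monodromy in \cite{CvdP}, and the solutions $y_m$ and their wedge products appear in \cite{GGI}. The description of the equation for $\Gr(r,n)$ as an exterior power comes from \cite{BCK, KS, GM}. For Stokes data viewed as semiorthogonal decompositions see \cite{GGI, SS}, and for a related criterion based on analytic continuation in the Frobenius manifold see \cite{HK}.

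Apart from textbook material, we quote three results: the general theorem which makes the Stokes matrix well defined (Theorem \ref{th:general}), the presentation of the small quantum cohomology ring (Theorem \ref{th:ring}), and Kapranov's theorem (Theorem \ref{th:Kapranov}). No Stokes matrix is assumed to be known.

\section{Stokes matrix from the cyclic symmetry}

We first fix the conventions. The Frobenius manifold of $X$ is taken to be connected and to meet $H^2(X;\bC)$; see \cite{Cotti} for the convergence of the potential. At a semisimple point, rescale the primitive idempotents to an orthonormal basis $f_1,\dots,f_N$. These {\em normalized idempotents} are unique up to sign and order, and the canonical coordinates are defined by $E \circ f_i = u_i f_i$. They need not be distinct.

\begin{definition}
A direction $\theta \in \mathbb{R}$ is {\em admissible} if $\Re(e^{-\ii\theta}(u_i - u_j)) \neq 0$ whenever $u_i \neq u_j$. Given such a direction, we always number the $f_i$ so that
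\begin{equation} \label{eq:order}
 \Re(e^{-\ii\theta} u_1) \le \dots \le \Re(e^{-\ii\theta} u_N).
\end{equation}
\end{definition}

Solutions of \eqref{eq:qde} are functions on the universal cover of $\bC^\times$. We write $y \sim e^{u/\hbar} f$ on a set of rays if $e^{-u/\hbar} y(\hbar) \to f$ as $\hbar \to 0$ along each of them. The following holds for any connected Frobenius manifold. It is due to Dubrovin \cite[Lecture 4]{Dubrovin_Painleve} when the $u_i$ are distinct; for the general case see \cite[Section 2]{GGI} and \cite[Theorems 1.2 and 1.4]{CDG_local}.

\begin{theorem} \label{th:general}
\begin{enumerate}
\item At a semisimple point, for each admissible $\theta$, there are unique bases $(\Phi_i)_{i=1}^N$ and $(\Phi'_i)_{i=1}^N$ of solutions of \eqref{eq:qde} such that
\begin{align*}
 \Phi_i &\sim e^{u_i/\hbar} f_i \quad \text{on } \theta \le \arg\hbar \le \theta + \pi, \\
 \Phi'_i &\sim e^{u_i/\hbar} f_i \quad \text{on } \theta - \pi \le \arg\hbar \le \theta.
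\end{align*}
The Stokes matrix is defined by $\Phi_j = \sum_i \Phi'_i S_{ij}$.
\item Regard $S$ as the Gram matrix of a bilinear form in a basis $(e_i)$. A change of the point, of $\theta$, or of the $f_i$ alters $S$ by a sequence of sign changes $e_i \mapsto -e_i$, braid moves
\begin{equation} \label{eq:braid}
 (e_i, e_{i+1}) \mapsto (e_{i+1},\ e_i - S_{i,i+1} e_{i+1}),
\end{equation}
and their inverses.
\end{enumerate}
\end{theorem}

This is the Stokes matrix of \cite{Ueda}, and the inverse of that of \cite{CDG_local}. Part 2 will be used only at the very end, to pass from $H^2(X;\bC)$ to the other semisimple points.

Since $E\circ$ is self-adjoint and $\mu$ is skew-adjoint, differentiation shows that
$$
 [y, y') := \bigl( y(e^{\pi\ii}\hbar),\ y'(\hbar) \bigr)
$$
is independent of $\hbar$ for any two solutions $y$ and $y'$. The next lemma is standard. We call a triangular matrix {\em unitriangular} if its diagonal entries are $1$.

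\begin{lemma} \label{lem:ray}
\begin{enumerate}
\item If a solution $y$ satisfies $y \sim e^{u_j/\hbar} f_j$ on the ray $\arg\hbar = \theta$, then $y \in \Phi_j + \sum_{i<j} \bC\, \Phi_i$.
\item The matrix $S$ is upper unitriangular, and $S_{ij} = [\Phi_i,\Phi_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y = \sum_i c_i \Phi_i$. The vectors $e^{-u_i/\hbar}\Phi_i$ converge to the basis $(f_i)$ along the ray, so $c_i e^{(u_i-u_j)/\hbar} \to \delta_{ij}$. Hence $c_j = 1$. For $i>j$ the exponential has modulus at least $1$ by \eqref{eq:order}, so $c_i = 0$. This proves part 1. Taking $y = \Phi'_j$, we see that $S^{-1}$, and hence $S$, is upper unitriangular.

On both rays $\arg\hbar = \theta - \pi$ and $\arg\hbar = \theta$, the constant $[\Phi_i,\Phi'_j)$ equals $e^{(u_j-u_i)/\hbar}(\delta_{ij} + o(1))$. If $u_i = u_j$, it is therefore $\delta_{ij}$. If $u_i \ne u_j$, the exponential tends to $0$ on one of the two rays. Thus $[\Phi_i,\Phi'_j) = \delta_{ij}$ in all cases, and $[\Phi_i,\Phi_j) = S_{ij}$.
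\end{proof}

Now we turn to the projective space $\bP^{n-1}$, $n \ge 2$. Its small quantum cohomology with parameter $q \in \bC^\times$ is
$$
 V = \bC[x]/(x^n - q), \qquad (x^a,x^b) = \delta_{a+b,n-1}, \qquad \mu(x^a) = \Bigl(a - \frac{n-1}{2}\Bigr) x^a,
$$
where $0 \le a,b \le n-1$, and \eqref{eq:qde} reads
\begin{equation} \label{eq:projective}
 \hbar \frac{dy}{d\hbar} = - \Bigl( \frac{n x}{\hbar} + \mu \Bigr) y.
\end{equation}
Put $\zeta = e^{2\pi\ii/n}$, and write the eigenvalues of $x$ as
$$
 \xi_k = \zeta^k \xi_0 = -|q|^{1/n} e^{\ii\theta_k}, \qquad \theta_k = \theta_0 + \frac{2\pi k}{n} \qquad (k \in \bZ).
$$
We are free to shift $\theta_0$ by any multiple of $2\pi/n$. The operator $\zeta^{-\mu} = \exp(-2\pi\ii\mu/n)$ is an isometry of $V$ and satisfies $x\,\zeta^{-\mu} = \zeta \cdot \zeta^{-\mu} x$. It follows that
$$
 (Ty)(\hbar) = \zeta^{-\mu}\, y(e^{-2\pi\ii/n}\hbar)
$$
is an automorphism of the space of solutions of \eqref{eq:projective} which preserves $[\ ,\ )$. Let $v_0$ be a normalized idempotent with $x v_0 = \xi_0 v_0$, and put $v_k = (\zeta^{-\mu})^k v_0$. Then $x v_k = \xi_k v_k$, and $v_0,\dots,v_{n-1}$ is an orthonormal basis of $V$.

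\begin{lemma} \label{lem:recessive}
There is a solution $y_0$ of \eqref{eq:projective} such that the solutions $y_k = T^k y_0$ satisfy
$$
 y_k \sim e^{n\xi_k/\hbar} v_k \quad \text{on } |\arg\hbar - \theta_k| \le \pi.
$$
\end{lemma}

\begin{proof}
By the definition of $T$, it suffices to treat $k=0$. Choose admissible directions $\alpha$ and $\beta$ with
$$
 \theta_0 - \pi/n < \alpha < \theta_0 < \beta < \theta_0 + \pi/n.
$$
For both of them $n\xi_0$ comes first in the order \eqref{eq:order}, and we take $f_1 = v_0$. By Lemma \ref{lem:ray}, on each of these two rays exactly one solution is asymptotic to $e^{n\xi_0/\hbar}v_0$. Let $y_0$ be the solution $\Phi_1$ for $\alpha$. Then $y_0$ is also the solution $\Phi'_1$ for $\alpha$. Since $\alpha < \beta < \alpha+\pi$, it is the solution $\Phi_1$ for $\beta$ as well. So it has the required asymptotics on $\alpha - \pi \le \arg\hbar \le \beta + \pi$.
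\end{proof}

\begin{lemma} \label{lem:hilbert}
For all $k,l \in \bZ$ we have $[y_k,y_l) = P(l-k)$, where
$$
 P(m) = \frac{(m+1)(m+2)\cdots(m+n-1)}{(n-1)!} = \chi(\bP^{n-1},\scO(m)).
$$
\end{lemma}

\begin{proof}
We first show that $T$ is unipotent. Write the multiplication by $x$ as $J + qJ'$, where $J$ is the nilpotent shift $1 \mapsto x \mapsto \dots \mapsto x^{n-1} \mapsto 0$ and $J' x^a = \delta_{a,n-1}$. In terms of $w = \hbar^{\mu} y$ and $p = \hbar^{-n}$, equation \eqref{eq:projective} becomes
$$
 p \frac{dw}{dp} = (J + p\,qJ')\, w,
$$
and $T$ becomes the monodromy around $p=0$. The transport matrices along the circles $|p| = \epsilon$ all represent $T$, and they tend to $\exp(2\pi\ii J)$ as $\epsilon \to 0$. Comparing characteristic polynomials, we get $(T-1)^n = 0$.

Since $T$ preserves the pairing, $[y_k,y_l) = Q(l-k)$, where
$$
 Q(m) = [y_0, T^m y_0) = \sum_{j=0}^{n-1} \binom{m}{j} \bigl[y_0, (T-1)^j y_0\bigr)
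$$
is a polynomial of degree less than $n$. Let $0 \le k \le n-1$ and $\arg\hbar = \theta_0$. As $|\theta_0 + \pi - \theta_k| \le \pi$, Lemma \ref{lem:recessive} gives
$$
 Q(-k) = \bigl( y_k(e^{\pi\ii}\hbar),\ y_0(\hbar) \bigr) = e^{n(\xi_0-\xi_k)/\hbar} \bigl( \delta_{k0} + o(1) \bigr).
$$
The real part of the exponent is $n|q|^{1/n}(\cos(2\pi k/n) - 1)/|\hbar| \le 0$. Letting $\hbar \to 0$, we obtain $Q(0) = 1$ and $Q(-1) = \dots = Q(1-n) = 0$. These $n$ values force $Q = P$.
\end{proof}

Next we consider $X = \Gr(r,n)$. Let $\scK$ be the set of sequences of integers $K = (k_1,\dots,k_r)$ with $n > k_1 > \dots > k_r \ge 0$. The rule $\lambda(K) = (k_a - r + a)_{a=1}^r$ identifies $\scK$ with the set of partitions inside the $r \times (n-r)$ rectangle. Denote by $\sigma_\lambda$ the Schubert classes, by $s_\lambda$ the Schur polynomials, and by $h_m = s_{(m)}$ the complete symmetric polynomials. An elementary proof of the following theorem is in \cite{Buch}.

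\begin{theorem}[Siebert--Tian \cite{ST}, Bertram \cite{Bertram}] \label{th:ring}
The quantum cohomology ring of $X$ at the point $t\sigma_1 \in H^2(X;\bC)$ is
$$
 \bC[x_1,\dots,x_r]^{\mathfrak{S}_r} \big/ \bigl(h_{n-r+1},\dots,h_{n-1},\ h_n + (-1)^r e^t\bigr),
$$
and $\sigma_\lambda$ is the class of $s_\lambda$.
\end{theorem}

Take $q = (-1)^{r-1} e^t$ in the definition of $V$. We identify $\bigwedge^r V$ with the antisymmetric part of $V^{\otimes r} = \bC[x_1,\dots,x_r]/(x_1^n - q,\dots,x_r^n - q)$ by $g_1 \wedge \dots \wedge g_r = \det(g_a(x_b))$, so that symmetric polynomials act on it by multiplication. We give it the bilinear form $(\bigwedge_a g_a, \bigwedge_b g'_b) = \det((g_a,g'_b))$ and let $\mu$ act by the Leibniz rule. For $K \in \scK$, put
$$
 x^K = x^{k_1} \wedge \dots \wedge x^{k_r}, \quad v_K = v_{k_1} \wedge \dots \wedge v_{k_r}, \quad y_K = y_{k_1} \wedge \dots \wedge y_{k_r}.
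$$
The following lemma is the quantum Satake correspondence \cite{GM} in the form we need.

\begin{lemma} \label{lem:satake}
Let $c^2 = (-1)^{r(r-1)/2}$. The linear isomorphism
$$
 H^*(X;\bC) \to \textstyle\bigwedge^r V, \qquad \sigma_{\lambda(K)} \mapsto c\, x^K,
$$
respects the action of symmetric polynomials, the operator $\mu$ and the bilinear form.
\end{lemma}

\begin{proof}
Let $\Delta = x^{r-1} \wedge \dots \wedge x \wedge 1$. The expression of a Schur polynomial as a ratio of determinants gives $s_{\lambda(K)} \Delta = x^K$ and
$$
 h_m \Delta = x^{m+r-1} \wedge x^{r-2} \wedge \dots \wedge 1.
$$
Since $x^n = q$, the latter is $0$ for $n-r < m < n$ and is $q\Delta$ for $m = n$. So the module homomorphism $f \mapsto c f \Delta$ kills the relations of Theorem \ref{th:ring}, and it induces the map in the statement.

The claim on $\mu$ is the equality $\sum_a (k_a - \frac{n-1}{2}) = |\lambda(K)| - \frac{r(n-r)}{2}$. Finally, $(\sigma_{\lambda(K)},\sigma_{\lambda(L)})$ and $(x^K,x^L)$ both vanish unless $l_a = n-1-k_{r+1-a}$ for all $a$. In that case the first is $1$, and the second is the sign $(-1)^{r(r-1)/2}$ of the order-reversing permutation.
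\end{proof}

We identify the two spaces by this isomorphism.

\begin{corollary} \label{cor:solutions}
The point $t\sigma_1$ is semisimple, with normalized idempotents $v_K$ and canonical coordinates $u_K = n(\xi_{k_1} + \dots + \xi_{k_r})$. Given $\theta \in \mathbb{R}$, choose $\theta_0$ so that $\theta_0,\dots,\theta_{n-1}$ lie in $[\theta-\pi,\theta+\pi)$. Then the $y_K$ are solutions of \eqref{eq:qde} such that
$$
 y_K \sim e^{u_K/\hbar} v_K \ \text{ on } \arg\hbar = \theta, \qquad [y_K,y_L) = \det\bigl(P(l_b - k_a)\bigr)_{1 \le a,b \le r}.
$$
\end{corollary}

\begin{proof}
The $v_K$ form an orthonormal basis, and a symmetric polynomial $f$ acts on $v_K$ by the scalar $f(\xi_{k_1},\dots,\xi_{k_r})$. So this basis diagonalizes all quantum multiplications. Hence the ring is semisimple and the $v_K$ are multiples of its primitive idempotents. The class $E = n\sigma_1$ acts as $n(x_1+\dots+x_r)$, which is the operator induced from $nx$ by the Leibniz rule. Therefore wedge products of solutions of \eqref{eq:projective} solve \eqref{eq:qde}. The two formulas follow from Lemmas \ref{lem:recessive} and \ref{lem:hilbert}.
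\end{proof}

\section{Euler form on the derived category}

Let $\scU$ be the tautological subbundle on $X = \Gr(r,n)$. For $K \in \scK$, let $\scE_K$ be the bundle obtained from $\scU^\vee$ by the Schur functor of $\lambda(K)$.

\begin{theorem}[Kapranov \cite{Kapranov}] \label{th:Kapranov}
In a suitable order, the bundles $\scE_K$, $K \in \scK$, form a full exceptional collection in $D^b\coh(X)$.
\end{theorem}

Their Euler matrix was found by Ueda and Kirillov \cite{Ueda}; see also \cite{GGI, CV} for its place in the Satake correspondence. We derive it by localization.

\begin{lemma} \label{lem:euler}
$\chi(\scE_K,\scE_L) = \det\bigl(P(l_b - k_a)\bigr)_{1 \le a,b \le r}$.
\end{lemma}

\begin{proof}
Let $g = \diag(z_1^{-1},\dots,z_n^{-1})$ with distinct $z_i$. For an equivariant bundle $\scE$, the holomorphic Lefschetz formula \cite{AB} states that
$$
 \chi_g(\scE) := \sum_k (-1)^k \tr\bigl(g | H^k(X,\scE)\bigr) = \sum_{p \in X^g} \frac{\tr(g | \scE_p)}{\det(1 - g | T_p^\vee X)}.
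$$
The fixed points are the coordinate subspaces, indexed by the $r$-element subsets $I \subset \{1,\dots,n\}$. At such a point the eigenvalues of $g$ are $z_i$ $(i \in I)$ on $\scU^\vee$, and $z_j/z_i$ $(i \in I,\ j \notin I)$ on the cotangent space. The trace on $\scE_K^\vee \otimes \scE_L$ is
$$
 s_{\lambda(K)}(z_I^{-1})\, s_{\lambda(L)}(z_I) = \frac{\det(z_i^{-k_a})_{i \in I,\, a}\ \det(z_i^{l_b})_{i \in I,\, b}}{\prod_{i,j \in I,\ i \neq j} (1 - z_j/z_i)},
$$
where the denominator is the product of the two Vandermonde determinants. Put $D_i = \prod_{j \neq i} (1 - z_j/z_i)$, with $j$ running over $\{1,\dots,n\}$. The Cauchy--Binet formula gives
$$
 \chi_g(\scE_K^\vee \otimes \scE_L) = \sum_I \frac{\det(z_i^{-k_a})_{i \in I,\, a}\ \det(z_i^{l_b})_{i \in I,\, b}}{\prod_{i \in I} D_i} = \det\biggl( \sum_{i=1}^n \frac{z_i^{\,l_b-k_a}}{D_i} \biggr)_{a,b}.
$$
By the Lefschetz formula for $r=1$, the entries on the right are $\chi_g(\scO_{\bP^{n-1}}(l_b-k_a))$. Now let $g$ tend to the identity.
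\end{proof}

Recall that a {\em mutation} replaces adjacent members $(\scE,\scF)$ of an exceptional collection by $(\scF,\scR)$, where $\scR$ is defined by the triangle $\scR \to \scE \to \RHom(\scE,\scF)^\vee \otimes \scF$. This operation is invertible, and the result is an exceptional collection generating the same subcategory \cite{Bondal}. In the Grothendieck group,
\begin{equation} \label{eq:mutation}
 [\scR] = [\scE] - \chi(\scE,\scF)[\scF].
\end{equation}

\begin{lemma} \label{lem:sorting}
Suppose that $\scE_1,\dots,\scE_N$ form an exceptional collection after some permutation. Then mutations transform that collection into an exceptional collection $(\scF_1,\dots,\scF_N)$ with
$$
 [\scF_j] \in [\scE_j] + \sum_{i<j} \bZ\,[\scE_i].
$$
\end{lemma}

\begin{proof}
Move $\scE_N$ to the right end by successive mutations, and call the result $\scF_N$. Its class has the required form by \eqref{eq:mutation}. The objects $\scE_1,\dots,\scE_{N-1}$ are unchanged and now fill the first $N-1$ places in some order. Apply induction to them.
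\end{proof}

\section{A triangular factorization} \label{sec:factorization}

The two sides of the conjecture are compared through the uniqueness of the LU factorization.

\begin{lemma} \label{lem:LU}
If $A$, $B$, $S$, $S'$ are upper unitriangular and $A^t S A = B^t S' B$, then $A = B$ and $S = S'$.
\end{lemma}

\begin{proof}
The matrix $(B^t)^{-1} A^t = (S'B)(SA)^{-1}$ is both lower and upper unitriangular, so it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Every point of $H^2(X;\bC)$ is semisimple by Corollary \ref{cor:solutions}, and a full exceptional collection exists by Theorem \ref{th:Kapranov}. It remains to identify the Stokes matrix.

Fix a point of $H^2(X;\bC)$ and an admissible direction $\theta$, and take $v_K$ and $y_K$ as in Corollary \ref{cor:solutions}. Number the elements of $\scK$ as $K_1,\dots,K_N$ according to \eqref{eq:order}, and put $f_i = v_{K_i}$. By Corollary \ref{cor:solutions} and Lemma \ref{lem:euler},
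$$
 G_{ij} := [y_{K_i}, y_{K_j}) = \chi(\scE_{K_i},\scE_{K_j}).
$$
By Lemma \ref{lem:ray}, we have $y_{K_j} = \sum_i \Phi_i A_{ij}$ with $A$ upper unitriangular, and so
$$
 G = A^t S A.
$$
By Lemma \ref{lem:sorting}, mutations of Kapranov's collection give a full exceptional collection $(\scF_i)_{i=1}^N$ such that $[\scE_{K_j}] = \sum_i [\scF_i] B_{ij}$ with $B$ upper unitriangular. Its Euler matrix $S'$ is upper unitriangular, and
$$
 G = B^t S' B.
$$
Lemma \ref{lem:LU} now gives $S_{ij} = \chi(\scF_i,\scF_j)$.

By Theorem \ref{th:general}, every other Stokes matrix of the Frobenius manifold arises from this one by sign changes, the moves \eqref{eq:braid} and their inverses. A sign change is realized by a shift $\scF_i \mapsto \scF_i[1]$, and by \eqref{eq:mutation} the move \eqref{eq:braid} is realized by a mutation.
\end{proof}

In particular, up to signs and the action of the braid group, the Stokes matrix of $\Gr(r,n)$ is the Euler matrix of Kapranov's collection,
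$$
 S_{K,L} = \det\left( \binom{n-1+l_b-k_a}{n-1} \right)_{1 \le a,b \le r}.
$$
This is the formula of \cite{Ueda}, and for $r=1$ it is the theorem of Dubrovin and Guzzetti.

\end{document}
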